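# Immunity to Pre-Trading Characterizes Competitive Equilibrium

Claude

*Autonomous unpublished manuscript*

## Abstract

Before trade takes place, a group of traders can redistribute its endowments among its members. In a competitive market this may benefit all of them (Gale, 1974), and no efficient and individually rational mechanism rules it out for all preferences (Postlewaite, 1979). We ask which mechanisms rule it out for *given* preferences. With three or more traders and smooth preferences, a continuous and individually rational mechanism that does so must select the competitive equilibrium at every endowment, and that equilibrium must be unique. This identifies exactly the economies that admit such a mechanism. It also characterizes competitive equilibrium in one finite economy, without replicating traders or varying preferences. If groups can also share what they receive after trade, then, even without continuity, immunity at every aggregate endowment requires identical homothetic preferences.

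## 1 Introduction

Who gains from trade depends on who owns what, and ownership can be rearranged in advance. Countries make transfers, and affiliated firms move assets among themselves. Since Leontief (1936) it has been known that such transfers can have perverse effects through prices. Gale (1974) gave an economy with three traders in which two of them both gain by reallocating their endowments before the market opens. Guesnerie and Laffont (1978), Safra (1983) and Balasko (2014) study when the competitive mechanism is exposed to phenomena of this kind.

Could another mechanism do better? Postlewaite (1979) showed that no efficient and individually rational mechanism is immune to such reallocations on the domain of all preferences. That result does not say what is possible in any particular economy. Immunity is sometimes attainable: the market has it when goods are normal and gross substitutes (Polterovich and Spivak, 1983). To our knowledge, two questions have remained open. Is there an economy in which the market is manipulable but some other mechanism is not? And where the market is immune, which other mechanisms are immune as well?

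We answer both questions for continuous mechanisms in smooth economies. Fix the preferences of at least three traders and the aggregate endowment. We show that a mechanism selects the competitive equilibrium at every distribution of endowments if it satisfies

- individual rationality (nobody prefers her endowment to her assignment),
- continuity in endowments, and
- reallocation-proofness (no group can make all its members better off by redistributing its endowments).

The answers are therefore "no" and "none". We do not assume efficiency, equal treatment, or the existence of prices.

Reallocation-proofness is well understood when utility is transferable (Moulin, 1985; Ju, Miyagawa and Sakai, 2007; Basteck and Huettner, 2023). There, applying it to all agents but one fixes the payoff of the remaining agent, and with three agents this leads to Cauchy's functional equation. We use that technique for a stronger axiom, which lets a group share its proceeds. For reallocation-proofness itself it is not available, because a reallocation may help some members, hurt others, and change the outsider's assignment. We instead track violations of the budget constraint while a net trade is repeatedly divided among the other traders.

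Section 2 gives an example and states the axioms. Section 3 contains the characterization, and Section 4 relates it to the core. Section 5 discusses the limits of the results. Proofs and counterexamples are in the appendix.

## 2 Problem formulation

### 2.1 An example with three traders

There are two goods, with 150 units of each. Every trader has utility $\sqrt{ab}$ from the bundle $(a,b)$. An efficient allocation gives trader $i$ a bundle $(t_i,t_i)$, and hence utility $t_i$, where $t_1+t_2+t_3=150$. We compare the market with the mechanism that gives all traders the same utility gain over their endowments.

| Endowments | Own utility | Equal gains | Market |
|---|---|---|---|
| $(96,6),\ (24,24),\ (30,120)$ | $24,\ 24,\ 60$ | $38,\ 38,\ 74$ | $51,\ 24,\ 75$ |
| $(60,15),\ (60,15),\ (30,120)$ | $30,\ 30,\ 60$ | $40,\ 40,\ 70$ | $37.5,\ 37.5,\ 75$ |

Traders 1 and 2 can move from the first row to the second without involving trader 3. Under equal gains, both profit from doing so. They would not profit from leaving, since on their own they can reach a total utility of only 60. In the market, their total utility is 75 however they divide their endowments, so they cannot both gain.

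### 2.2 Basic definitions

Let $N=\{1,\dots,n\}$ be the set of traders. There are $\ell\ge2$ goods, and bundles lie in $X=\mathbb R^\ell_{++}$. Preferences are smooth in the sense of Debreu (1972). That is, each $u_i:X\to\mathbb R$ is twice continuously differentiable, $Du_i\gg0$, the Hessian $D^2u_i$ is negative definite on the hyperplane orthogonal to $Du_i$, and the upper contour sets of $u_i$ are closed in $\mathbb R^\ell$. In particular, $u_i$ is strictly quasi-concave.

An *economy* consists of these utility functions and an aggregate endowment $\Omega\in X$. It is fixed throughout. The set of allocations is
$$\mathcal A=\Big\{x\in X^N:\ \sum_{i\in N}x_i=\Omega\Big\}.$$
A *mechanism* is a map $f:\mathcal A\to\mathcal A$ from endowments $\omega$ to final allocations.

Let $P\subseteq\mathcal A$ be the set of Pareto optimal allocations. An allocation $x$ lies in $P$ exactly when the gradients $Du_i(x_i)$ are all proportional to one price vector $p(x)$, which we normalize by $p(x)\cdot\Omega=1$. The competitive allocations at $\omega$ are
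$$W(\omega)=\{x\in P:\ p(x)\cdot(\omega_i-x_i)=0\text{ for all }i\in N\}.$$
This set is nonempty for every $\omega\in\mathcal A$ (see, e.g., Mas-Colell, 1985). If it is always a singleton, we call $W$ the *competitive mechanism*.

**Individual Rationality, IR.** For all $\omega\in\mathcal A$ and $i\in N$, we have $u_i(f_i(\omega))\ge u_i(\omega_i)$.

**Continuity, C.** The map $f$ is continuous.

### 2.3 Axioms against manipulation

We call $\omega'\in\mathcal A$ a *reallocation of $\omega$ within* a nonempty coalition $S\subseteq N$ if $\omega'_i=\omega_i$ for all $i\notin S$. We begin with a coalition that can redistribute goods both before and after the mechanism operates.

**Strong Reallocation-proofness, R⁺.** If $\omega'$ is a reallocation of $\omega$ within $S$, there are no bundles $(a_i)_{i\in S}$ such that
$$\sum_{i\in S}a_i=\sum_{i\in S}f_i(\omega')\quad\text{and}\quad u_i(a_i)>u_i(f_i(\omega))\ \text{ for all }i\in S.$$

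Very few economies admit such a mechanism.

**Proposition 1.** *Let $n\ge3$. A mechanism satisfying* **IR** *and* **R⁺** *exists if and only if there is a vector $p$, with $p\cdot\Omega=1$, to which $Du_i(t\Omega)$ is proportional for all $i\in N$ and $t\in(0,1)$. In that case the only such mechanism is the competitive one, $f_i(\omega)=(p\cdot\omega_i)\,\Omega$.*

The condition holds for every $\Omega$ exactly when all traders have the same homothetic preferences, the classical case of exact aggregation (Gorman, 1953). We therefore turn to the manipulations considered by Gale and Postlewaite, in which each member keeps what the mechanism assigns to her.

**Reallocation-proofness, R.** If $\omega'$ is a reallocation of $\omega$ within $S$, then $u_i(f_i(\omega'))\le u_i(f_i(\omega))$ for at least one $i\in S$.

This axiom is compatible with substantial differences in tastes. Let $d_i(p,t)$ be the demand of trader $i$ at prices $p$ and income $t$. We say that *goods are normal gross substitutes* if each trader's demand for each good is strictly increasing in income and nondecreasing in the prices of the other goods. Cobb–Douglas traders with arbitrary expenditure shares are an example. The following lemma is a version of a result of Polterovich and Spivak (1983). We include a short proof.

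**Lemma 1.** *If goods are normal gross substitutes, then $W$ is single-valued and satisfies* **IR**, **C** *and* **R**.

## 3 Only the competitive mechanism can be immune

The main result makes no assumption on substitution or income effects.

**Theorem 1.** *Let $n\ge3$. If a mechanism $f$ satisfies individual rationality (**IR**), continuity (**C**) and reallocation-proofness (**R**), then*
$$W(\omega)=\{f(\omega)\}\quad\text{for all }\omega\in\mathcal A.$$

Hence, if the market can be manipulated in some economy, so can every continuous and individually rational mechanism in that economy. The same holds if equilibrium fails to be unique at even one endowment. The proof uses **R** only for coalitions with $n-1$ or $n$ members.

Theorem 1 reduces the existence of an immune mechanism to a condition on the Pareto set. For distinct $x,y\in P$, let
$$T(x,y)=\{k\in N:\ u_k(y_k)\le u_k(x_k)\}.$$
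This is a nonempty proper subset of $N$. Call $(x,y)$ *paradoxical* if there are bundles $w_k\in X$, for $k\in T(x,y)$, such that
$$\sum_{k\in T(x,y)}w_k\ll\Omega,\qquad p(x)\cdot w_k=p(x)\cdot x_k,\qquad p(y)\cdot w_k=p(y)\cdot y_k .$$
Thus the traders who do not gain from the move to $y$ can be given endowments that lie on their budget hyperplanes at both allocations. For a given pair, this is a system of linear equations and inequalities.

**Theorem 2.** *Let $n\ge3$. A mechanism satisfying* **IR**, **C** *and* **R** *exists if and only if the economy has no paradoxical pair. In that case it is unique, and it is the competitive mechanism.*

Theorem 1 and Lemma 1 give a characterization on a familiar domain.

**Corollary 1.** *Let $n\ge3$, and let goods be normal gross substitutes. A mechanism satisfies* **IR**, **C** *and* **R** *if and only if it is the competitive mechanism.*

## 4 Comparison to core equivalence

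An allocation $x$ is in the *core* at $\omega$ if no coalition can divide its own endowment so that all its members are better off than at $x$.

**Lemma 2.** *If $f$ satisfies* **IR** *and* **R**, *then $f(\omega)$ is in the core at $\omega$. In particular, $f(\omega)\in P$.*

In a finite economy, the core typically contains many allocations that are not competitive. Debreu and Scarf (1963) eliminate them by replicating the traders, and Aubin (1979) does so by letting traders join coalitions fractionally. Theorem 1 keeps the traders and the coalitions as they are. What it adds is that a coalition may rearrange its endowments and then *stay* in the mechanism.

This option does the work of replication. If trader $k$ has net trade $z$, the other $n-1$ traders can arrange that each of them faces a fraction $1/(n-1)$ of the opposite trade. If $z$ has nonzero value at the supporting prices, then **R** forces one of them to inherit about the same fraction of that value. Repeating the step produces smaller and smaller trades whose values shrink at most linearly. Individual rationality, however, forces the values of small trades to shrink quadratically. This argument does not use continuity, and it yields the following result.

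**Proposition 2.** *Let $n\ge3$, and let $f$ satisfy* **IR** *and* **R**. *Then $W(\omega)=\{f(\omega)\}$ for all $\omega$ in a neighborhood of $P$ in $\mathcal A$.*

Continuity serves to carry this conclusion to all endowments.

Other axiomatizations of competitive equilibrium vary the preferences (Hurwicz, 1979; Nagahisa, 1991) or the population (Thomson, 1988; Dagan, 1994). Schmeidler and Vind (1972) and McLennan and Sonnenschein (1991) obtain prices from a set of net trades that is closed under addition. Here only the distribution of a fixed aggregate endowment varies, and the linearity of budgets is a conclusion.

## 5 Concluding remarks

Gale's paradox cannot be cured by replacing the market with another continuous mechanism of voluntary exchange. In smooth economies with at least three traders, the market is the only candidate for immunity, and Theorem 2 says when it succeeds.

Two questions remain open. First, we do not know whether continuity can be dropped from Theorems 1 and 2. It is not needed near the Pareto set, nor under strong reallocation-proofness. Second, with four or more traders our proof uses large coalitions, and we have not determined what follows from immunity to reallocations by pairs alone.

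## A Appendix

### A.1 Additional notation

We write $m=n-1$ and $u_{-k}(x)=(u_i(x_i))_{i\ne k}$. The Euclidean norm of a bundle is $|a|$, and for allocations $|y-x|=\max_i|y_i-x_i|$. For $x\in P$ and $w\in X$, the *budget gap* of trader $k$ is
$$g_k(x,w)=p(x)\cdot(w-x_k).$$
For $x\in P$, strict quasi-concavity gives
$$a\ne x_i,\ \ u_i(a)\ge u_i(x_i)\quad\Longrightarrow\quad p(x)\cdot a>p(x)\cdot x_i. \tag{1}$$
We use three standard facts and include their proofs.

**Fact 1.** *For each $k$, the map $u_{-k}$ is a homeomorphism from $P$ onto the open connected set $u_{-k}(\mathcal A)\subseteq\mathbb R^{m}$, and its inverse is $C^1$. Thus $P$ is a connected $C^1$ manifold of dimension $m$. The function $p$ is $C^1$ on $P$, and the functionals $h\mapsto p(x)\cdot h_i$, $i\neq k$, are coordinates on the tangent space at $x$.*

*Proof.* If distinct $x,y\in P$ had $u_{-k}(x)=u_{-k}(y)$, their midpoint would Pareto dominate one of them. So $u_{-k}$ is injective on $P$. Given $a\in\mathcal A$, maximize $u_k$ over the compact set of allocations that every trader likes at least as much as $a$. The maximizer $x$ lies in $P$ and has $u_{-k}(x)=u_{-k}(a)$. Hence $u_{-k}(P)=u_{-k}(\mathcal A)$, which is connected.

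Now consider the following system in $(x,\lambda,p)$:
$$Du_i(x_i)=\lambda_ip\ \ (i\in N),\qquad \sum_ix_i=\Omega,\qquad p\cdot\Omega=1,\qquad u_{-k}(x)=v.$$
A vector $(h,\mu,\pi)$ in the kernel of its Jacobian satisfies $D^2u_i\,h_i=\mu_ip+\lambda_i\pi$, $\sum_ih_i=0$, $\pi\cdot\Omega=0$, and $p\cdot h_i=0$ for all $i$. Therefore $\sum_i\lambda_i^{-1}h_i\cdot D^2u_i\,h_i=0$, so $h=0$. Then $\pi$ is proportional to $p$, so $\pi=0$ and $\mu=0$. The implicit function theorem gives the remaining assertions. ∎

**Fact 2.** *For each compact $K\subseteq P$ there are $C,\delta>0$ such that the following hold for all $x\in K$ and $i,k\in N$, all $b$ with $|b|\le\delta$, and all $y\in P$ with $|y-x|\le\delta$. Here $Du_i(x_i)=\lambda_ip(x)$.*
$$\big|\lambda_i^{-1}\big(u_i(x_i+b)-u_i(x_i)\big)-p(x)\cdot b\big|\le C|b|^2, \tag{2}$$
$$|p(y)-p(x)|\le C|y-x|,\qquad |y-x|\le C\max_{j\ne k}|p(x)\cdot(y_j-x_j)|. \tag{3}$$

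*Proof.* Inequality (2) is Taylor's theorem. By Fact 1, both $|p(y)-p(x)|$ and $|y-x|$ are at most a constant times $|u_{-k}(y)-u_{-k}(x)|$, uniformly near $K$. This gives the first part of (3). For the second part, apply (2) with $b=y_j-x_j$ and choose $\delta$ small enough to absorb the quadratic term. ∎

**Fact 3.** *Suppose $\omega^t\to\omega\in\mathcal A$, and $y^t\in\mathcal A$ satisfies $u_i(y^t_i)\ge u_i(\omega^t_i)$ for all $i$. Then every limit point of $(y^t)$ lies in $\mathcal A$. If $\omega\in P$, then $y^t\to\omega$.*

*Proof.* The sequence is bounded, and eventually $y_i^t$ lies in the closed upper contour set of $\omega_i/2$. So every limit point $y$ lies in $\mathcal A$, and $u_i(y_i)\ge u_i(\omega_i)$ for all $i$. If $\omega\in P$, then (1) and $\sum_iy_i=\sum_i\omega_i$ give $y=\omega$. ∎

### A.2 Proofs

We start with the results of Section 4, on which the others rely.

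#### A.2.1 Proof of Lemma 2

Suppose $S$ can divide its endowment into bundles $a_i$ with $u_i(a_i)>u_i(f_i(\omega))$ for all $i\in S$. Let $\omega'$ be the reallocation within $S$ given by $\omega'_i=a_i$. By **IR**, every member of $S$ is better off at $f(\omega')$ than at $f(\omega)$, contrary to **R**. By continuity and strict monotonicity of preferences, any allocation outside $P$ can be improved upon for all traders at once. So the case $S=N$ gives $f(\omega)\in P$. ∎

#### A.2.2 Proof of Proposition 2

Let $f$ satisfy **IR** and **R**. Applying **R** to $N\setminus\{k\}$ in both directions gives
$$\omega_k=\omega_k'\quad\Longrightarrow\quad\text{neither }\ u_{-k}(f(\omega'))\gg u_{-k}(f(\omega))\ \text{ nor }\ u_{-k}(f(\omega))\gg u_{-k}(f(\omega')). \tag{4}$$

Fix a compact set $K\subseteq P$. In Claims 1 and 2, the letter $C$ denotes constants that depend only on $K$ and may change from line to line, and $r$ is assumed to be below a positive threshold that depends only on $K$.

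Suppose $f(\omega)=x\in K$, and fix a trader $k$. Put
$$p=p(x),\qquad z=\omega_k-x_k,\qquad r=|z|,\qquad e=p\cdot z=g_k(x,\omega_k).$$
Define a reallocation $\omega'$ of $\omega$ within $N\setminus\{k\}$, and its outcome $y\in P$, by
$$\omega_k'=\omega_k,\qquad \omega'_i=x_i-z/m\ \ (i\ne k),\qquad y=f(\omega').$$

**Claim 1.** $|e|\le Cr^2$.

By **IR**, $u_k(x_k+z)\le u_k(x_k)$, so (2) gives $e\le Cr^2$. By (4), some $i\ne k$ has $u_i(y_i)\le u_i(x_i)$. By **IR**, this trader has $u_i(x_i-z/m)\le u_i(x_i)$, and (2) gives $-e\le Cr^2$. ⋄

**Claim 2.** *We have $|y-x|\le Cr^2$, and some $i\ne k$ satisfies*
$$|\omega_i'-y_i|\le(1+Cr)\,\frac rm,\qquad |g_i(y,\omega_i')|\ge(1-Cr)\,\frac{|e|}m .$$

Let $d=|y-x|$ and $a_i=p\cdot(y_i-x_i)$, so that $\sum_{i\in N}a_i=0$. By Fact 3 and compactness of $K$, $d$ tends to zero uniformly as $r\to0$. We may therefore apply Fact 2 to $x$ and $y$.

By **IR**, (2) and Claim 1, every trader has
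$$u_i(y_i)\ge u_i(\omega_i')\ge u_i(x_i)-Cr^2.$$
By (2) again, $a_i\ge-C(r^2+d^2)$. Since the $a_i$ sum to zero, $|a_i|\le C(r^2+d^2)$. Now (3) gives $d\le C(r^2+d^2)$. As $d$ is small, $d\le Cr^2$. Consequently, $|\omega'_i-y_i|\le r/m+Cr^2$ for every $i\ne k$.

For $i\ne k$, write
$$g_i(y,\omega_i')=-\frac em-a_i+\varepsilon_i,\qquad \varepsilon_i=(p(y)-p)\cdot(\omega_i'-y_i). \tag{5}$$
By (3), $|\varepsilon_i|\le Crd$. Let $M=\max_{i\ne k}|g_i(y,\omega_i')|$. Then (3) and (5) give $d\le C(M+|e|+rd)$. As $r$ is small,
$$d\le C(M+|e|). \tag{6}$$

By (4), there are $i,j\neq k$ with $u_i(y_i)\ge u_i(x_i)$ and $u_j(y_j)\le u_j(x_j)$. Then $a_i\ge0$ by (1), and $a_j\le Cd^2\le Crd$ by (2). Apply (5) to $i$ if $e\ge0$, and to $j$ if $e<0$. In either case,
$$M\ge\frac{|e|}m-Crd\ge\frac{|e|}m-Cr(M+|e|),$$
where the second step uses (6). Rearranging gives $M\ge(1-Cr)|e|/m$. A trader who attains $M$ satisfies the claim. ⋄

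**Claim 3.** *For each $x^*\in P$ there is $\rho>0$ with the following property. If $f(\omega)=x$, $|x-x^*|\le\rho$ and $|\omega_k-x_k|\le\rho$, then $g_k(x,\omega_k)=0$.*

Let $K$ be a compact neighborhood of $x^*$ in $P$, and let $C$ be a constant that works in Claims 1 and 2. Choose $\rho$ below the threshold for $r$, with $C\rho\le1/10$, and so small that $K$ contains all points of $P$ within $2\rho$ of $x^*$.

Start from $(\omega,x,k)$ and apply Claim 2 repeatedly, each time passing to $(\omega',y,i)$. Let $r_t$ and $e_t$ be the size of the net trade and the budget gap of the selected trader after $t$ steps. Then
$$r_{t+1}\le\frac{1.1}{m}\,r_t,\qquad |e_{t+1}|\ge\frac{0.9}{m}\,|e_t|.$$
Since $m\ge2$, the outcome moves in total by at most $\sum_tCr_t^2\le2C\rho^2\le\rho$. It therefore stays in $K$, and the iteration can continue indefinitely. By Claim 1,
$$\Big(\frac{0.9}{m}\Big)^t|e_0|\le|e_t|\le C\rho^2\Big(\frac{1.21}{m^2}\Big)^t.$$
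As $1.21<0.9\,m$, letting $t\to\infty$ gives $e_0=0$. ⋄

This comparison of a linear rate with a quadratic one is of the kind familiar from the stability theory of Cauchy's equation (Hyers, 1941).

To finish, let $\omega$ be close to $x^*\in P$. By Fact 3, $f(\omega)$ and all elements of $W(\omega)$ are close to $x^*$. Claim 3 then gives $f(\omega)\in W(\omega)$. If $x,y\in W(\omega)$, their budget equations imply
$$p(x)\cdot(y_i-x_i)=(p(x)-p(y))\cdot(y_i-\omega_i)\quad\text{for all }i.$$
By (3), $|y-x|\le C\,|y-x|\,|y-\omega|$. For $\omega$ close enough to $x^*$, this forces $y=x$. ∎

#### A.2.3 Proof of Proposition 1

Suppose the vector $p$ exists. Then $f_i(\omega)=(p\cdot\omega_i)\Omega$ is competitive at $\omega$ with prices $p$, so it satisfies **IR**. A reallocation within $S$ does not change the total bundle of $S$. By (1), making all members better off would require a bundle of greater value. Hence **R⁺** holds.

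Conversely, let $f$ satisfy **IR** and **R⁺**. It then satisfies **R**.

**Claim 4.** *The function $p$ is constant on $P$.*

Fix $x\in P$, a trader $k$, and a small vector $z$ with $p(x)\cdot z=0$. Put $w=x_k+z$, and let
$$Z=\{y\in P:\ g_k(y,w)=0\}.$$
For $y\in Z$ near $x$, define $\omega^y_k=w$ and $\omega_i^y=y_i-(w-y_k)/m$ for $i\ne k$. Then $y\in W(\omega^y)$ and $\omega^y$ is near $x$, so $f(\omega^y)=y$ by Proposition 2.

The coalition $N\setminus\{k\}$ can move from $\omega^x$ to $\omega^y$ and afterwards give each member the bundle $x_i+(x_k-y_k)/m$. By **R⁺** and (2),
$$p(x)\cdot(y_k-x_k)\ge-C|y-x|^2. \tag{7}$$

Let $p'$ be the derivative of $p$ at $x$. The derivative of $g_k(\cdot,w)$ at $x$ is
$$h\mapsto p'(h)\cdot z-p(x)\cdot h_k.$$
It is nonzero for small $z$, by Fact 1. So near $x$, the set $Z$ is a $C^1$ hypersurface of $P$ whose tangent space $H$ is the kernel of this functional. Applying (7) along curves in $Z$ in both directions gives $p(x)\cdot h_k=0$ for all $h\in H$. Hence $H$ equals the hyperplane $H_k=\{h:p(x)\cdot h_k=0\}$ of the tangent space of $P$, and $p'(h)\cdot z=0$ for $h\in H_k$.

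The same holds for a second trader $j$. Since $n\ge3$, Fact 1 gives $H_j\ne H_k$, so these two hyperplanes span the tangent space. Thus every $p'(h)$ is orthogonal to all $z$ with $p(x)\cdot z=0$, that is, proportional to $p(x)$. Since $p'(h)\cdot\Omega=0$, we get $p'=0$. The claim follows because $P$ is connected. ⋄

**Claim 5.** *Let $b\in\mathbb R^s_{++}$ and $Y=\{a:0\ll a\ll b\}$. Suppose that $\varphi_1,\dots,\varphi_n:Y\to\mathbb R$ are bounded, and that $\sum_i\varphi_i(a_i)$ is constant on $\{\sum_ia_i=b\}$. Then $\varphi_i(a)=q\cdot a+\beta_i$ for a common vector $q$ and constants $\beta_i$.*

Let $i\ne j$, and let $a,a',h\gg0$ satisfy $a+a'+h\ll b$. Giving the remainder to the other traders shows that
$$\varphi_i(a+h)-\varphi_i(a)=\varphi_j(a'+h)-\varphi_j(a').$$
As $a'$ can be taken arbitrarily small, the left side is a function $A(h)$ that depends on neither $i$ nor $a$. This function is bounded, and $A(h+h')=A(h)+A(h')$ whenever $h,h',h+h'\in Y$. Bounded solutions of Cauchy's equation are linear, so $A(h)=q\cdot h$. Any two points of $Y$ lie strictly above a third point of $Y$. Hence $\varphi_i(a)-q\cdot a$ is constant. ⋄

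Write $p$ for the constant price vector. Take any $\theta\gg0$ with $\sum_i\theta_i=1$. An equilibrium exists at the endowments $(\theta_i\Omega)_{i\in N}$, so $\sum_id_i(p,\theta_i)=\Omega$. Apply Claim 5 with $s=1$ to each good. Since $d_i(p,t)\to0$ as $t\to0$, we obtain $d_i(p,t)=t\Omega$ for $t\in(0,1)$. This is the stated condition.

It follows that $f_i(\omega)=\theta_i(\omega)\Omega$ for some shares $\theta_i(\omega)$. If $\omega_k=\omega'_k$ and $\theta_k(\omega')<\theta_k(\omega)$, then $N\setminus\{k\}$ can move from $\omega$ to $\omega'$ and scale up the bundle of every member. This violates **R⁺**, so $\theta_k$ depends only on $\omega_k$. (This is the transferable-utility step of Moulin, 1985; compare Basteck and Huettner, 2023, Lemma 2.) By Claim 5, $\theta_k$ is affine in $\omega_k$. By Proposition 2, it equals $p\cdot\omega_k$ on a nonempty open set, and hence everywhere. ∎

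#### A.2.4 Proof of Theorem 1

Let $f$ satisfy **IR**, **C** and **R**. Call a pair $(x,w)\in P\times X$ *$k$-exact* if there is $\eta>0$ such that
$$g_k(f(\omega),\omega_k)=0\quad\text{whenever}\quad|f(\omega)-x|<\eta\ \text{ and }\ |\omega_k-w|<\eta.$$
The $k$-exact pairs form an open set. By Claim 3, $(x,x_k)$ is $k$-exact for every $x\in P$. Let
$$E=\{(\omega,x):\ \omega\in\mathcal A,\ x\in W(\omega)\}$$
be the equilibrium manifold (Balasko, 1988).

**Claim 6.** *Suppose that $f(\omega)=x$ and that $(x,\omega_i)$ is $i$-exact for all $i\ne k$. Then $(\omega,x)\in E$, and $f(\omega')=y$ for all $(\omega',y)\in E$ sufficiently close to $(\omega,x)$.*

By **C**, there is an open neighborhood $O$ of $\omega$ in $\mathcal A$ on which the budget gaps of all $i\ne k$ vanish. The gaps sum to zero, so that of $k$ vanishes too. Hence $\omega'\mapsto(\omega',f(\omega'))$ is a continuous injection from $O$ into $E$.

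The set $O$ is open in an affine space of dimension $m\ell$. The set $E$ is a topological manifold of the same dimension. Indeed, a point $(\omega',y)\in E$ is parametrized by $y\in P$ and the first $\ell-1$ coordinates of each $\omega_i'$, $i\ne k$. The budget equations and feasibility determine the remaining coordinates continuously, and positivity is an open condition. By Brouwer's theorem on invariance of domain, the image of $O$ is open in $E$. ⋄

**Claim 7.** *Under the assumptions of Claim 6, $(x,\omega_k)$ is $k$-exact.*

We first show that there is $\eta>0$ such that, for $y\in P$ with $|y-x|<\eta$ and for $|w-\omega_k|<\eta$,
$$g_k(y,w)=0\quad\Longrightarrow\quad y=f(\omega')\text{ for some }\omega'\text{ with }\omega_k'=w. \tag{8}$$
Put $\omega'_k=w$. For $i\ne k$, put
$$b_i=\omega_i-\frac{w-\omega_k}{m},\qquad \omega_i'=b_i+\big(p(y)\cdot(y_i-b_i)\big)\,\Omega .$$
Then $g_i(y,\omega_i')=0$ for all $i\neq k$. The coefficients of $\Omega$ sum to $g_k(y,w)=0$, so $\sum_{i\in N}\omega_i'=\Omega$. Moreover, $\omega'\to\omega$ as $(y,w)\to(x,\omega_k)$, because $x\in W(\omega)$. So Claim 6 gives (8).

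For $y\in P$ near $x$, let $y(t)\in P$ be defined by
$$u_{-k}(y(t))=u_{-k}(y)+(t,\dots,t).$$
By Fact 1, there is $\tau>0$ such that, for all $y$ near $x$ and all $|t|\le\tau$, the point $y(t)$ exists, is continuous in $(y,t)$, and lies within $\eta$ of $x$. By (8) and (4), for such $y$ and for $|w-\omega_k|<\eta$, the function
$$t\mapsto g_k(y(t),w)$$
has at most one zero in $[-\tau,\tau]$.

For $(y,w)=(x,\omega_k)$, this function vanishes at $0$, so it is nonzero at $\pm\tau$. Suppose its values at $\pm\tau$ had the same sign. Replacing $w$ by $\omega_k+\varepsilon\Omega$ adds $\varepsilon$ to the function. A small $\varepsilon$ of the opposite sign would then produce two zeros, which is impossible. So the values at $\pm\tau$ have opposite signs, and the same is true for all $(y,w)$ near $(x,\omega_k)$.

Now let $y=f(\omega')$ and $w=\omega'_k$, with $(y,w)$ near $(x,\omega_k)$. There is $t$ with $g_k(y(t),w)=0$. By (8), $y(t)$ is also an outcome at endowments in which trader $k$ owns $w$. By (4), $t=0$. Thus $g_k(y,w)=0$. ⋄

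**Claim 8.** *If $x\in W(\omega)$, then $f(\omega)=x$.*

Fix $x\in P$. Let
$$L=\Big\{z\in(\mathbb R^\ell)^N:\ \sum_iz_i=0,\ \ p(x)\cdot z_i=0\text{ for all }i\Big\},$$
with the norm $\|z\|=(\sum_i|z_i|^2)^{1/2}$. Define
$$D=\{z\in L:\ x+z\in\mathcal A\},$$
$$Q=\{z\in D:\ f(x+z)=x,\text{ and }(x,x_i+z_i)\text{ is }i\text{-exact for all }i\}.$$
It suffices to show $Q=D$. The set $D$ is convex and open in $L$. By **IR**, $f(x)=x$, so $0\in Q$. By Claim 6 and the openness of exactness, $Q$ is open in $L$.

Suppose $Q\ne D$. Since $D$ is connected, $Q$ has a boundary point in $D$. Choose $c\in Q$ closer to that point than to $L\setminus D$. Let $B$ be the largest open ball of $L$ around $c$ that is contained in $Q$. Its boundary contains a point $z\in D\setminus Q$. By **C**, $f(x+z)=x$.

Put $v=z-c\neq0$. For each trader $i$, define $v^i\in L$ by
$$v^i_i=v_i,\qquad v^i_j=-v_i/m\ \ (j\ne i).$$
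This is the unique vector of least norm in $L$ whose $i$-th component is $v_i$. If $v^i\ne v$, then $c+v^i$ lies in $B\subseteq Q$ and has $i$-th component $z_i$. In that case $(x,x_i+z_i)$ is $i$-exact.

The equality $v^i=v$ holds for at most one trader. Indeed, suppose $v=v^i=v^j$ with $i\ne j$. Comparing the components of a third trader gives $v_i=v_j$. Together with $v_j=-v_i/m$, this gives $v_i=0$, and hence $v=0$.

So $(x,x_i+z_i)$ is $i$-exact for all traders but at most one. By Claim 7, it is $i$-exact for all of them. Thus $z\in Q$, a contradiction. ⋄

Since $W(\omega)$ is nonempty, Claim 8 gives $W(\omega)=\{f(\omega)\}$ for every $\omega\in\mathcal A$. ∎

#### A.2.5 Proof of Theorem 2

Suppose there is no paradoxical pair. Two distinct elements of $W(\omega)$ would form one, with $w_k=\omega_k$. So $W$ is single-valued, and it satisfies **IR**. The first-order conditions and budget equations that define $W$ pass to limits in $\mathcal A$, so Fact 3 gives **C**.

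Suppose that all members of $S$ gain by a reallocation from $\omega$ to $\omega'$. Let $x$ and $y$ be the equilibria at $\omega$ and $\omega'$. Then $T(x,y)\subseteq N\setminus S$, and the bundles $w_k=\omega_k=\omega'_k$ show that $(x,y)$ is paradoxical. So **R** holds. This part of the proof does not use $n\ge3$.

Conversely, let $f$ satisfy **IR**, **C** and **R**, and suppose that $(x,y)$ is paradoxical. Put $T=T(x,y)$, $S=N\setminus T$ and $b=\Omega-\sum_{k\in T}w_k\gg0$. Let $\omega_k=\omega_k'=w_k$ for $k\in T$, and let
$$\omega_i=\frac{p(x)\cdot x_i}{p(x)\cdot b}\,b,\qquad \omega_i'=\frac{p(y)\cdot y_i}{p(y)\cdot b}\,b\qquad(i\in S).$$
The equations for the $w_k$ give $p(x)\cdot b=\sum_{i\in S}p(x)\cdot x_i$, and likewise for $y$. Hence $\omega,\omega'\in\mathcal A$, $x\in W(\omega)$ and $y\in W(\omega')$. By Theorem 1, $f(\omega)=x$ and $f(\omega')=y$. Every member of $S$ gains by the reallocation, contrary to **R**.

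Uniqueness follows from Theorem 1. ∎

#### A.2.6 Proof of Lemma 1

By the first part of the preceding proof, it suffices to exclude paradoxical pairs. Suppose $(x,y)$ is one, and let $T=T(x,y)$ and $p=p(x)$. Let $q$ be the multiple of $p(y)$ for which $q\ge p$, with equality for some good $\gamma$.

For $k\in T$, we have
$$q\cdot y_k=q\cdot w_k\ge p\cdot w_k=p\cdot x_k.$$
For $i\notin T$, (1) gives
$$q\cdot y_i\ge p\cdot y_i>p\cdot x_i.$$
So in passing from $x$ to $y$, the price of $\gamma$ is unchanged, no other price falls, no income falls, and some income rises. Aggregate demand for $\gamma$ therefore rises strictly. This contradicts $\sum_ix_i=\sum_iy_i$. ∎

### A.3 Counterexamples

Let $f(\omega)$ be the Pareto optimum at which every trader other than 1 is indifferent to her endowment. By Fact 1, this mechanism is well defined and satisfies **IR** and **C**. It is not competitive at any $\omega\notin P$, since some trader other than 1 trades in equilibrium and then strictly gains. So **R** cannot be dropped from Theorem 1.

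For $n=2$, the same mechanism also satisfies **R⁺**, and hence **R**. A single trader has nothing to reallocate, and the two together cannot improve on a Pareto optimum. So at least three traders are needed in Theorems 1 and 2 and in Propositions 1 and 2.

A constant mechanism that always selects the same $x\in P$ satisfies **C** and **R⁺**, by (1), but is not competitive. So **IR** cannot be dropped either.
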